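\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal E}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Exact asymptotics for fluctuations in $\Z^d$]{Fluctuations around the Wulff shape in $\Z^d$: optimal constants and exact asymptotics for every cardinality and perimeter excess}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mainini and Schmidt proved that an edge-isoperimetric set of $n$ points in $\Z^d$ differs from a cube by $O(n^{(d-1+2^{1-d})/d})$ points. We compute the optimal constant in every dimension, with a remainder of surface order. Up to such a remainder, minimizers are cuboids whose vectors of side lengths fill an explicit Euclidean ball. We also give an asymptotic formula for the largest fluctuation at each individual $n$, among all sets whose perimeter exceeds the minimum by at most a prescribed amount. It yields a sharp quantitative edge-isoperimetric inequality with $d-1$ scaling regimes, whose constants and crossover profiles we determine.
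\end{abstract}

\maketitle

\section{Introduction}

Fix $d\ge2$. The \emph{edge boundary} $\Theta_d(C)$ of a finite set $C\subset\Z^d$ consists of the pairs of nearest neighbors whose first point is in $C$ and whose second point is not. It is convenient to halve its cardinality, so we put
\[
P(C):=\tfrac12\#\Theta_d(C),\qquad p_d(n):=\min\{P(C):\#C=n\},\qquad \exc(C):=P(C)-p_d(\#C).
\]
The \emph{excess} $\exc(C)$ is a nonnegative integer, and $C$ is an \emph{$EIP^d$ minimizer} if it vanishes. The function $p_d$ is known explicitly from the work of Bollob\'as and Leader \cite{BL}; see also \cite{AB,AL} and \eqref{rec} below.

If each pair of neighboring particles contributes the energy $-1$, then minimizers are the ground states on the lattice and $\exc(C)$ is the energy above the ground state. Large configurations of low energy resemble a cube, which is the Wulff shape of the model. To measure how closely they do so, write $[a]:=\{1,\dots,a\}$, $\ell:=\lfloor n^{1/d}\rfloor$, $W_n:=[\ell]^d$, and set, for $\#C=n$ and integers $\alpha\ge0$,
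\[
\Delta(C):=\min_{a\in\Z^d}\#\big((C-a)\triangle W_n\big),\qquad
F_d(n,\alpha):=\max\{\Delta(C):\#C=n,\ \exc(C)\le\alpha\}.
\]
Mainini and Schmidt \cite{MS} showed that $\limsup_n n^{-(d-1+2^{1-d})/d}F_d(n,0)$ is finite and positive. Our first result identifies this number and the shapes responsible for it. For $1\le m\le d-1$ define
\[
\gamma_d:=\sqrt{\frac{8\lfloor d^2/4\rfloor}{d}},\qquad
\kappa_{d,m}:=\prod_{k=m+1}^{d-1}\Big(\frac{2k}{k-1}\Big)^{2^{k-d}},\qquad
K_d:=\gamma_d\sqrt{\kappa_{d,1}}.
\]
Thus $K_2=2$, $K_3=\sqrt{32/3}$, $K_4=384^{1/4}$, and $K_d\sim2\sqrt d$ as $d\to\infty$. For $x\in\Z^d$ let $B_x:=\prod_i[\ell+x_i]$. In the following statements the implied constants depend only on $d$, and $|\cdot|$ is the Euclidean norm.

\begin{theorem}[Optimal constant]\label{thm:const}
Let $\varrho:=\sqrt{2\kappa_{d,1}}\,\ell^{2^{1-d}}$.
\begin{itemize}
\item[(i)] Every $EIP^d$ minimizer with $n$ points differs by $O(\ell^{d-1})$ points from a translate of a cuboid $B_x$ with $\sum_ix_i=O(1)$ and $|x|\le\varrho+O(1)$. Moreover,
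\begin{equation}\label{main}
F_d(n,0)\le K_d\,n^{(d-1+2^{1-d})/d}+O(n^{(d-1)/d}).
\end{equation}
\item[(ii)] For every $\ell\in\N$ and $\xi\in\R^d$ with $\sum_i\xi_i=0$ and $|\xi|\le\varrho$ there is $x=\xi+O(1)$ such that $B_x$ is an $EIP^d$ minimizer and $\ell^d\le\#B_x<(\ell+1)^d$. Equality holds in \eqref{main} for some $n$ in each interval $[\ell^d,(\ell+1)^d)$.
\end{itemize}
\end{theorem}

This is a statement about the worst $n$, and $F_d(n,0)$ depends very irregularly on $n$. The next theorem treats each $n$ separately and applies to arbitrary sets. Put
\begin{equation}\label{defq}
\begin{aligned}
G_n(r)&:=p_d(n+r\ell^{d-2})-p_d(n)-(d-2)r\ell^{d-3},\\
q(n,\alpha)&:=\max\big\{r\in\{0,\dots,\ell^2\}:G_n(r)\le\alpha\big\}.
\end{aligned}
\end{equation}
Note that $q(n,\alpha)$ is computed from the known function $p_d$ alone.

\begin{theorem}[Every cardinality and excess]\label{thm:all}
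For all $n\ge1$ and $\alpha\ge0$, with $q=q(n,\alpha)$,
\[
F_d(n,\alpha)=\ell^{d-1}\Big(\gamma_d\sqrt q+O\big(1+q^{1/4}+q/\ell\big)\Big).
\]
\end{theorem}

So $F_d(n,\alpha)$ is of surface order when $q$ is bounded, and $F_d(n,\alpha)\sim\gamma_d\sqrt q\,\ell^{d-1}$ whenever $q\to\infty$ and $\alpha=o(\ell^{d-1})$. The last condition only asks the excess to be of lower order than the perimeter; without it the formula gives just the trivial bound. We do not claim that the error $q^{1/4}$ is optimal.

To describe the worst case for a given excess, let $\{t\}$ be the fractional part of $t$ and set
\[
\chi_m(t):=m\big(\{t\}^{1-1/m}-\{t\}\big),\qquad \phi_m(t):=t-\chi_m(-t)\qquad(m\ge2).
\]
We have $\phi_m(t)=m-(m-1)t-m(1-t)^{1-1/m}$ on $[0,1]$ and $\phi_m(t+1)=\phi_m(t)+1$. Hence $\phi_m$ is an increasing homeomorphism of $[0,\infty)$. Let $\psi_m$ be its inverse, and let $\psi_1(t):=t+1$. We say that a sequence of pairs $(\ell,\alpha)$ with $\ell\to\infty$ is \emph{in regime $m$} if
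\[
\liminf\,(1+\alpha)\ell^{1-m}>0\quad\text{and}\quad\alpha=o(\ell^m).
\]
Every sequence with $\alpha=o(\ell^{d-1})$ has a subsequence in one of the regimes $1,\dots,d-1$.

\begin{theorem}[Sharp quantitative inequality]\label{thm:quant}
In regime $m\in\{1,\dots,d-1\}$,
\begin{equation}\label{regime}
\max_{\ell^d\le n<(\ell+1)^d}F_d(n,\alpha)\sim\gamma_d\sqrt{\kappa_{d,m}}\;\ell^{d-1}\Big(\ell\,\psi_m\big(\alpha\ell^{1-m}\big)\Big)^{2^{m-d}}.
\end{equation}
In particular there is $c_d>0$ such that every set $C\subset\Z^d$ with $n$ points satisfies
\begin{equation}\label{quant}
\Delta(C)\le c_d\,\ell^{d-1}\max_{1\le m\le d-1}\Big((1+\exc(C))\,\ell^{2-m}\Big)^{2^{m-d}},
\end{equation}
and the order of this bound is attained in every regime.
\end{theorem}

For example, in $\Z^3$ the largest fluctuation is asymptotic to $\sqrt{32/3}\,(1+\alpha)^{1/4}n^{3/4}$ for $\alpha\ll n^{1/3}$, and to $\sqrt{16/3}\,\alpha^{1/2}n^{2/3}$ for $n^{1/3}\ll\alpha\ll n^{2/3}$. Theorem \ref{thm:all} also shows that for $d\ge3$ the scaling law \eqref{main} is attained only at exceptional cardinalities.

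\begin{corollary}\label{cor:typ}
Let $d\ge3$ and $\delta\in(0,1)$. Then $F_d(n,0)=O(\delta^{-1/2}n^{(d-1)/d})$ for all $n$ outside a set of upper density at most $\delta$.
\end{corollary}

The study of these fluctuations began in the plane, with the $n^{3/4}$ law of Schmidt \cite{S} for the triangular lattice. Explicit or optimal constants for planar lattices were obtained in \cite{DPS2,DPS,MPS,MPS2}, and we make no claim of novelty for the value $K_2$. A planar model with a substrate is treated in \cite{FKS}. For $\Z^3$, Mainini, Piovano, Schmidt and Stefanelli \cite{MPSS} found the exponent $3/4$ and explicit bounds on the side lengths, and left the optimal constant as an unevaluated upper limit. The exponent in all dimensions is due to \cite{MS}. Both papers concern exact minimizers. For general sets, the results of Ellis, Friedgut, Kindler and Yehudayoff \cite{EFKY} and of Cicalese and Leonardi \cite{CL} give $\Delta(C)=O(\ell^{d-1}(\ell+\exc(C)\ell^{3-d})^{1/2})$. This has the right order in the last regime, and \eqref{quant} improves on it in all the others.

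The mechanism behind the exponent comes from \cite{MPSS,MS}: when a cuboid is made more cubical, a number of $(d-2)$-dimensional slices, quadratic in the anisotropy, is taken from a face, and the problem recurs in that face. We keep exact account of this process by encoding volume and perimeter as the value and the derivative of a polynomial. The resulting expansion resembles the Macaulay--Gotzmann representation of Hilbert polynomials \cite{G}, though no result from that theory is used. To pass from general sets to cuboids we combine \cite{EFKY} with the solution of the isoperimetric problem in a box by Ahlswede and Bezrukov \cite{AB}.

\subsection*{Plan of the paper}
Section \ref{D} recalls the special minimizers known as daisies, develops the polynomial calculus, and proves an exchange lemma which serves for both bounds. Section \ref{lower} constructs sets with large fluctuations. Section \ref{upper} contains the matching upper bounds and ends with the proofs of the results above.

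\section{Daisies}\label{D}

Implied constants may depend on $d$ and on the implied constants in the hypotheses of the statement at hand. The letter $\eps$ stands for a sufficiently small positive constant with the same dependence.

The number $P(C)$ counts the maximal segments of $C$ in the coordinate directions. If $S$ lies in a hyperplane orthogonal to an axis, $E$ lies strictly on one side of it, and every point of $S$ has a neighbor in $E$, then
\begin{equation}\label{glue}
P(E\cup S)=P(E)+P(S),
\end{equation}
where $P(S)$ is computed within the hyperplane.

A \emph{perfect daisy} in $\Z^k$ is a cuboid $\prod_i[a_i]$ with $a_1\ge\dots\ge a_k\ge a_1-1$. Perfect daisies form an increasing chain. Two consecutive ones $Q\subset Q^+$ differ by one layer, which is a copy of a perfect daisy of dimension $k-1$. The \emph{daisies} $D_k(N)$ are defined by $D_k(0)=\emptyset$, $D_1(N)=[N]$, and, for $\#Q\le N\le\#Q^+$, by placing a copy of $D_{k-1}(N-\#Q)$ in the layer $Q^+\setminus Q$. They increase with $N$, and $D_k(b^k)=[b]^k$. They are the initial segments of the order used in \cite{AB}; see \cite[Section 2]{MS}.

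\begin{theorem}[\cite{AB,BL}]\label{AB}
Every daisy is an $EIP^k$ minimizer. More generally, let $R=\prod_i[a_i]$, with the axes suitably labeled. Then $R\cap D_k(N)$ minimizes $P$, equivalently maximizes the number of bonds, among the subsets of $R$ with the same cardinality.
\end{theorem}

By \eqref{glue} we obtain $p_k(0)=0$, $p_1(N)=1$ for $N\ge1$, and
\begin{equation}\label{rec}
p_k(N)=P(Q)+p_{k-1}(N-\#Q)\qquad\text{for }k\ge2,\quad\#Q\le N\le\#Q^+.
\end{equation}
In particular $p_k$ is nondecreasing and $p_2(N)=\lceil2\sqrt N\rceil$.

\begin{lemma}
As $N\to\infty$,
\begin{align}
p_k(N)&=kN^{1-1/k}+O(N^{1-2/k})&&(k\ge2),\label{coarse}\\
p_k(N)&=kN^{1-1/k}+N^{1-2/k}\big(\chi_{k-1}(kN^{1/k})+o(1)\big)&&(k\ge3).\label{fine}
\end{align}
\end{lemma}

\begin{proof}
We induct on $k$, the case $k=2$ being clear. For $k\ge3$ let $b$ be the mean side length of $Q$ in \eqref{rec}, so that $kb\in\Z$, and write $N-\#Q=\theta b^{k-1}$ with $0\le\theta\le1+O(1/b)$. We have $\#Q=b^k+O(b^{k-2})$ and $P(Q)=kb^{k-1}+O(b^{k-3})$. By \eqref{coarse} in dimension $k-1$,
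\begin{align*}
p_k(N)&=kb^{k-1}+(k-1)\theta^{1-1/(k-1)}b^{k-2}+O(b^{k-3}),\\
kN^{1-1/k}&=kb^{k-1}+(k-1)\theta b^{k-2}+O(b^{k-3}).
\end{align*}
Since $kN^{1/k}=kb+\theta+O(1/b)$ and $\chi_{k-1}$ is continuous and $1$-periodic, \eqref{fine} follows. It implies \eqref{coarse}.
\end{proof}

For $x\in\R^k$ let $\bar x$ be the mean of its entries, $x^\circ:=x-(\bar x,\dots,\bar x)$ and $v(x):=\frac12|x^\circ|^2$. An integer vector is \emph{balanced} if its entries differ by at most $1$. A \emph{capped cuboid over $B_x$} is a set $E$ with $B_x\subset E\subset B_{x+\mathbf e_i}$ for some $i$.

\begin{lemma}\label{dist}
Let $\ell^d\le\#C<(\ell+1)^d$, $|x|_\infty\le X\le\ell/2$, $\mu\ge1$ and $\#(C\triangle B_x)=O(\mu\ell^{d-1})$. Then
\[
\bar x=O(\mu+X^2/\ell),\qquad\Delta(C)=\ell^{d-1}\big(|x^\circ|_1+O(\mu+X^2/\ell)\big).
\]
Moreover $|x^\circ|_1\le\gamma_d\sqrt{v(x)}$, and there is $u\in\R^d$ with $\bar u=0$, $v(u)=1$ and $|u|_1=\gamma_d$.
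\end{lemma}

\begin{proof}
The bound on $\bar x$ follows from $\#B_x=\ell^d+d\bar x\ell^{d-1}+O(X^2\ell^{d-2})$. The largest overlap of $[\ell]^d$ with a translate of $B_x$ is $\prod_i\min\{\ell,\ell+x_i\}$. So the smallest symmetric difference is $|x|_1\ell^{d-1}+O(X^2\ell^{d-2})$, which gives the formula for $\Delta(C)$. If $x^\circ\ne0$ has $j$ positive entries, they add up to $|x^\circ|_1/2$, and the Cauchy--Schwarz inequality gives $2v(x)\ge\frac14|x^\circ|_1^2(\frac1j+\frac1{d-j})$. Equality holds for vectors with two distinct entries, and the best choice is $j=\lfloor d/2\rfloor$.
\end{proof}

We keep the vector $u$ fixed from now on. Put $\lambda_k:=\frac{k-1}{2k}$. For a monic polynomial $f(z)=z^k+c_1z^{k-1}+\dots+c_k$ with integer coefficients and $f(\ell)\ge0$, define
\[
\E(f):=f'(\ell)-p_k(f(\ell)),\qquad\text{and, if }k\ge2,\qquad v(f):=\lambda_kc_1^2-c_2 .
\]
The model case is $f_x(z):=\prod_i(z+x_i)$, for which
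\[
f_x(\ell)=\#B_x,\qquad f_x'(\ell)=P(B_x),\qquad\E(f_x)=\exc(B_x),\qquad v(f_x)=v(x).
\]
In general $f$ need not come from a set, and $\E(f)$ may be negative.

\begin{lemma}\label{expand}
Let $k\ge2$ and $c_j=O(X^j)$ for all $j$, where $1\le X\le\eps\ell$. Then:
\begin{itemize}
\item[(a)] $\E(f)=v(f)\ell^{k-3}+O(X^3\ell^{k-4}+\ell^{k-2})$.
\item[(b)] If $k=2$, then $\E(f)=\lfloor(1+O(X/\ell))\,v(f)/\ell\rfloor$.
\item[(c)] If $k\ge3$, $X=O(\sqrt\ell)$ and $\ell\to\infty$, then $\E(f)=\ell^{k-2}(\phi_{k-1}(v(f)/\ell)+o(1))$.
\end{itemize}
\end{lemma}

\begin{proof}
Taylor expansion gives
\[
f'(\ell)-kf(\ell)^{1-1/k}=v(f)\ell^{k-3}+O(X^3\ell^{k-4}),\qquad
kf(\ell)^{1/k}=k\ell+c_1-v(f)/\ell+O(X^3/\ell^2).
\]
Now (a) follows from \eqref{coarse}, and (c) from \eqref{fine} and $k\ell+c_1\in\Z$. For $k=2$ we have $\E(f)=\lfloor f'(\ell)-2\sqrt{f(\ell)}\rfloor$ and $f'(\ell)^2-4f(\ell)=4v(f)$, which gives (b).
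\end{proof}

For $v(f)$ much smaller than $\ell$, parts (a) and (c) do not determine $\E(f)$. In that range we can lower the degree without changing $\E$.

\begin{definition}
A monic $f\in\Z[z]$ of degree $k\ge2$ is \emph{$M$-regular} if $v(f)\ge1$ and $|c_j|\le Mv(f)^{j/2}$ for all $j$.
\end{definition}

\begin{lemma}[Descent]\label{descent}
Let $f$ be $M$-regular of degree $k\ge3$, and let $v=v(f)$ satisfy $1/\eps\le v\le\eps\ell$. Then there is an $M'$-regular $\tilde f$ of degree $k-1$ with
\[
\E(\tilde f)=\E(f),\qquad v(\tilde f)=\lambda_{k-1}v^2\big(1+O(v^{-1/2})\big).
\]
Here $\eps$, $M'$ and the implied constant depend only on $M$ and $k$.
\end{lemma}

\begin{proof}
Let $X=\sqrt v$. Take the balanced nonincreasing $y\in\Z^k$ with sum $c_1-1$, so that $Q=B_y$ is a perfect daisy, and set $\tilde f:=f-f_y$. This polynomial is monic of degree $k-1$, with coefficients
\[
\tilde c_1=c_2-\lambda_k(c_1-1)^2+v(y)=-v+O(X),\qquad\tilde c_j=O(X^{j+1})\quad(j\ge2).
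\]
Hence $v(\tilde f)=\lambda_{k-1}v^2+O(X^3)$, and $\tilde f$ is $M'$-regular because $\tilde c_j=O(v^j)$ for all $j\ge1$. Since $X^2\le\eps\ell$, we also have
\[
\tilde f(\ell)=\ell^{k-1}-(v+O(X))\ell^{k-2},\qquad\#Q^+-\#Q=\ell^{k-1}+O(X\ell^{k-2}).
\]
For small $\eps$ this shows $0\le\tilde f(\ell)\le\#Q^+-\#Q$. So \eqref{rec} gives $p_k(f(\ell))=f_y'(\ell)+p_{k-1}(\tilde f(\ell))$, which is the identity $\E(f)=\E(\tilde f)$.
\end{proof}

In regime $m$ we define thresholds $V_k$, $m+1\le k\le d$, by
\[
V_{m+1}:=\ell\,\psi_m(\alpha\ell^{1-m}),\qquad V_{k+1}:=(V_k/\lambda_k)^{1/2}.
\]
Then $V_{m+1}$ is comparable to $(1+\alpha)\ell^{2-m}$, so $\liminf V_{m+1}/\ell>0$ and $V_{m+1}=o(\ell^2)$. Moreover $V_d=\kappa_{d,m}V_{m+1}^{2^{m+1-d}}$, and the right-hand side of \eqref{regime} equals $\gamma_d\sqrt{V_d}\,\ell^{d-1}$. For $\alpha=0$ and $m=1$ we write $V_k^0$. Thus $V_2^0=\ell$ and $V_d^0=\varrho^2/2$.

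\begin{proposition}\label{threshold}
Fix $M$ and $2\le k\le d$. Let $f$ be $M$-regular of degree $k$ and let $v=v(f)$. Constants may depend on $M$.
\begin{itemize}
\item[(a)] If $1/\eps\le v\le\eps\ell^2$, then $\E(f)\ge0$.
\item[(b)] Consider a sequence in regime $m\le k-1$ with $v=o(\ell^2)$, and fix $\eta\in(0,1)$. If $v\ge(1+\eta)V_k$, then eventually $\E(f)>\alpha$. If $v\sim(1-\eta)V_k$, then eventually $\E(f)\le\alpha$.
\item[(c)] If $1/\eps\le v\le2V_k^0$, then $\E(f)=\big\lfloor(1+O(v^{-1/2}))(v/V_k^0)^{2^{k-2}}\big\rfloor$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $v_k:=v$ and $v_{i-1}:=\lambda_{i-1}v_i^2$ for $i=k,\dots,3$. In (c) we have $v_i=O(\sqrt\ell)$ for $i\ge3$, and $v_2/\ell=(v/V_k^0)^{2^{k-2}}$ is bounded. Apply Lemma \ref{descent} $k-2$ times and then Lemma \ref{expand}(b). The relative error in this last step is $O(\ell^{-1/2})=O(v^{-1/2})$, so (c) follows.

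For (a) and (b), arguing by contradiction, we may consider a sequence with $v\to\infty$ and $v=o(\ell^2)$ along which each $v_i/\ell$ converges in $[0,\infty]$. Let $j$ be the largest index $i\ge3$ for which the limit is nonzero, and let $j=2$ if there is none. Then $v_j=o(\ell^2)$. We apply Lemma \ref{descent} $k-j$ times and then Lemma \ref{expand}, using part (b) if $j=2$, and otherwise part (c) or (a) according as the limit of $v_j/\ell$ is finite or infinite. The result is
\begin{equation}\label{stop}
\E(f)=\lfloor(1+o(1))v_2/\ell\rfloor\quad(j=2),\qquad\E(f)\sim\ell^{j-2}\phi_{j-1}(v_j/\ell)\quad(j\ge3).
\end{equation}
Both expressions are eventually nonnegative, which proves (a).

If $v\ge(1+\eta)V_k$, then $v_{m+1}\ge(1+\eta)V_{m+1}$ and so $j\ge m+1$. If $j>m+1$, then $\E(f)$ is at least of order $\ell^m$ and exceeds $\alpha$. If instead $v\sim(1-\eta)V_k$, then $j=m+1$ and $v_{m+1}\le(1-\eta+o(1))V_{m+1}$. It remains to compare \eqref{stop} with $\alpha$ when $j=m+1$. For $m=1$, both claims follow from $V_2=(1+\alpha)\ell$. For $m\ge2$ we have $\alpha=\ell^{m-1}\phi_m(V_{m+1}/\ell)$. Since $\phi_m$ is continuous, strictly increasing and equal to $t+O(1)$, for each fixed $s>1$ the ratio $\phi_m(st)/\phi_m(t)$ stays above a constant greater than $1$ as long as $t$ is bounded away from $0$. This proves (b).
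\end{proof}

The next lemma changes the shape of a cuboid in exchange for $r$ cubes $[\ell]^{d-2}$, each of which has $\ell^{d-2}$ points and $P$ equal to $(d-2)\ell^{d-3}$. It explains the definition \eqref{defq}.

\begin{lemma}[Exchange]\label{exchange}
There are constants $T$ and $M$, depending only on $d$, with the following property. Let $X\in\N$, let $x,y\in\Z^d$ satisfy $\bar x=\bar y$ and $|x|_\infty,|y|_\infty\le X$, and let $r\in\Z$. Suppose that
\[
w:=v(x)-v(y)-r\quad\text{satisfies}\quad TX^{3/2}\le w\le\ell/T.
\]
Then for every capped cuboid $E$ over $B_x$ there is a set $E'$ with $\#(E'\triangle B_y)=O(\ell^{d-1})$ and
\[
\#E'=\#E+r\ell^{d-2},\qquad P(E')\le P(E)+(d-2)r\ell^{d-3}-\E(f),
\]
where $f$ is monic of degree $d-1$ and $\E(f)\ge0$. If $d\ge3$, then $f$ is $M$-regular and $v(f)=\lambda_{d-1}w^2+O(wX+X^3)$.
\end{lemma}

\begin{proof}
The implied constants below do not depend on $T$. Note that $X\le\ell/T^2$. Let $\nu:=\#(E\setminus B_x)\le(\ell+X)^{d-1}$. By \eqref{glue}, $P(E)\ge f_x'(\ell)+p_{d-1}(\nu)$.

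We first make the cap small enough to fit on $B_y$. If $\nu>(\ell-X)^{d-1}$, the daisy $D_{d-1}(\nu)$ consists of a perfect daisy with sides in $[\ell-X,\ell+X]$ and a possibly empty partial layer. Delete the full outer layer $H$ on the side opposite to the partial one. By \eqref{glue},
\[
p_{d-1}(\nu-\#H)\le p_{d-1}(\nu)-P(H).
\]
Here $\#H$ and $P(H)$ are the value and the derivative at $\ell$ of a product of $d-2$ factors $z+O(X)$. (For $d=2$, $H$ is one point and the product is $1$.) Repeat this with $\nu-\#H$ in place of $\nu$, and so on, until at most $(\ell-X)^{d-1}$ points remain. Each step removes at least $(\ell/2)^{d-2}$ points, so there are $O(X)$ steps. Adding the polynomials, we get $h=\sum_{j=2}^dO(X^{j-1})z^{d-j}\in\Z[z]$ such that
\begin{equation}\label{trim}
0\le\nu':=\nu-h(\ell)\le(\ell-X)^{d-1},\qquad p_{d-1}(\nu')\le p_{d-1}(\nu)-h'(\ell).
\end{equation}

Now let $\hat y:=(y_1,\dots,y_{d-1})$ and
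\begin{equation}\label{deff}
f:=f_{\hat y}+f_x-f_y+h+rz^{d-2}.
\end{equation}
Since $\bar x=\bar y$, the polynomial $f_x-f_y$ has degree at most $d-2$, and its coefficient of $z^{d-2}$ is $v(y)-v(x)$. So $f$ is monic of degree $d-1$, with $c_1=-w+O(X)$ and $c_j=O(X^{j+1})$ for $j\ge2$. From $X\le w/T$ and $X^3\le w^2/T^2\le w\ell/T^3$ we obtain
\[
f(\ell)=\ell^{d-1}-(1+O(1/T))\,w\ell^{d-2}.
\]
For large $T$ this gives $1\le f(\ell)\le(\ell-X)^{d-1}$.

Both $D_{d-1}(f(\ell))$ and $D_{d-1}(\nu')$ are therefore contained in $B_{\hat y}$. Let $E'$ be obtained from $B_y$ by replacing its bottom layer $B_{\hat y}\times\{1\}$ with the first of these daisies and putting the second one on top. By \eqref{glue}, \eqref{trim} and \eqref{deff},
\begin{align*}
\#E'&=f_y(\ell)-f_{\hat y}(\ell)+f(\ell)+\nu'=f_x(\ell)+\nu+r\ell^{d-2},\\
P(E')&=f_y'(\ell)-f_{\hat y}'(\ell)+f'(\ell)-\E(f)+p_{d-1}(\nu')\\
&\le f_x'(\ell)+p_{d-1}(\nu)+(d-2)r\ell^{d-3}-\E(f).
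\end{align*}

If $d=2$, then $\E(f)=1-p_1(f(\ell))=0$. If $d\ge3$, then $v(f)=\lambda_{d-1}w^2+O(wX+X^3)$ lies in $[w^2/9,w^2]$ for large $T$. Also $|c_j|\le2w^j$ for all $j$, because $X^{j+1}\le X^{3j/2}\le(w/T)^j$ for $j\ge2$. So $f$ is $M$-regular with $M=2\cdot3^d$. Finally $T^2/9\le v(f)\le\ell^2/T^2$, and Proposition \ref{threshold}(a) gives $\E(f)\ge0$ for large $T$.
\end{proof}

\section{Lower bound}\label{lower}

We begin with a rough estimate of $q=q(n,\alpha)$. By \eqref{coarse}, for $0\le r\le\ell^2$,
\[
G_n(r)=\ell^{d-1}\omega(r/\ell^2)+O(\ell^{d-2}),\qquad\omega(t):=d(1+t)^{1-1/d}-d-(d-2)t.
\]
On $[0,1]$ we have $t/d\le\omega(t)\le t$ and $\omega(t)=t+O(t^2)$. Writing $A:=\alpha\ell^{3-d}$, we conclude that
\begin{equation}\label{rough}
q=O(A+\ell),\qquad\min\{A,\ell^2\}-O(\ell)\le q\le A+O(\ell+q^2/\ell^2).
\end{equation}
In particular $A\le q+O(\ell)$ when $\ell$ is large and $q\le\eps\ell^2$.

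\begin{lemma}\label{round}
Let $\ell$ be large, $\ell^d\le n<(\ell+1)^d$, and let $\xi\in\R^d$ satisfy $\bar\xi=0$ and $|\xi|\le\eps\ell$. Then there are $y\in\Z^d$ and a capped cuboid $E$ over $B_y$ such that
\[
y^\circ=\xi+O(1),\qquad\bar y=O(1+|\xi|^2/\ell),\qquad\#E=n,\qquad P(E)\le P(B_y)+O(\ell^{d-2}).
\]
If $n=(\ell+1)^d-1$, then $\ell^d\le\#B_y<(\ell+1)^d$.
\end{lemma}

\begin{proof}
Round $\xi$ to an integer vector. For a suitable integer $t=O(1+|\xi|^2/\ell)$, lowering all entries by $t$ gives a cuboid with at most $\ell^d$ points, and raising them by $t$ gives one with at least $(\ell+1)^d$ points. Pass from the first cuboid to the second by raising the entries by one in cyclic order, and let $B_y$ be the last cuboid with at most $n$ points. Put the missing points in the next layer in lexicographic order. By \eqref{glue} this adds $O(\ell^{d-2})$ to $P$. The last assertion holds because a layer has at most $2\ell^{d-1}\le(\ell+1)^d-1-\ell^d$ points.
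\end{proof}

\begin{lemma}\label{lowcuboid}
Theorem \ref{thm:const}(ii) holds, with ``$\ge$'' in place of equality in \eqref{main}. In regime $m$,
\[
\max_{\ell^d\le n<(\ell+1)^d}F_d(n,\alpha)\ge(1-o(1))\,\gamma_d\sqrt{V_d}\,\ell^{d-1}.
\]
\end{lemma}

\begin{proof}
Let $\bar\xi=0$ and $|\xi|\le\varrho=\sqrt{2V_d^0}$, and let $L=L(d)$ be large. If $|\xi|\le2L$, take $x=0$. Otherwise $\ell$ is large, and we apply Lemma \ref{round} to $(1-L/|\xi|)\xi$ with $n=(\ell+1)^d-1$. Since $|\xi|^2=O(\ell)$, we obtain $x=\xi+O(L)$ with $\bar x=O(1)$, with $\#B_x$ in the required interval, and with
\[
L/2\le\sqrt{v(x)}\le\sqrt{V_d^0}-L/2.
\]
The polynomial $f_x$ is $M$-regular with $M$ independent of $L$. For large $L$ we have $(1+O(v(x)^{-1/2}))\sqrt{v(x)/V_d^0}<1$, so Proposition \ref{threshold}(c) gives $\exc(B_x)=\E(f_x)=0$. For the choice $\xi=\sqrt{V_d^0}\,u$, Lemma \ref{dist} yields $\Delta(B_x)=K_d\ell^{d-1+2^{1-d}}+O(\ell^{d-1})$.

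In regime $m$, fix $\eta\in(0,1)$ and apply Lemma \ref{round} to $\sqrt{(1-\eta)V_d}\,u$, again with $n=(\ell+1)^d-1$. Then $v(y)\sim(1-\eta)V_d$ and $\bar y=O(1+V_d/\ell)=o(\sqrt{V_d})$, so $f_y$ is $M$-regular with $M=M(d)$. By Proposition \ref{threshold}(b), eventually $\exc(B_y)\le\alpha$. By Lemma \ref{dist}, $\Delta(B_y)\sim\gamma_d\sqrt{(1-\eta)V_d}\,\ell^{d-1}$. Now let $\eta\to0$.
\end{proof}

We next prescribe the cardinality exactly.

\begin{lemma}\label{lowall}
For all $n$ and $\alpha$ we have $F_d(n,\alpha)\ge\ell^{d-1}\big(\gamma_d\sqrt q-O(1+q^{1/4}+q/\ell)\big)$.
\end{lemma}

\begin{proof}
We may assume $1/\eps\le q\le\eps\ell^2$, since otherwise the error term absorbs the main term. Let $X:=\lceil2\sqrt q\rceil$.

\smallskip
\noindent\underline{Case 1: $X^{3/2}\le\ell/(3T^2)$.} The daisy $E=D_d(n+q\ell^{d-2})$ is a capped cuboid over some $B_x$, where $x$ is balanced and $|x|_\infty=O(1+q/\ell)$. By \eqref{defq},
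\[
P(E)\le p_d(n)+\alpha+(d-2)q\ell^{d-3}.
\]
Let $w_0:=2TX^{3/2}$, which is less than $q$. Choose $y\in\Z^d$ with $\bar y=\bar x$ and $y^\circ=\sqrt{q-w_0}\,u+O(1)$. Then $|x|_\infty,|y|_\infty\le X$ and $v(y)=q-w_0+O(X)$. With $r=-q$ we get $w=w_0+O(X)\in[TX^{3/2},3TX^{3/2}]$, so Lemma \ref{exchange} applies. It gives a set $E'$ with $n$ points and $\exc(E')\le\alpha$. By Lemma \ref{dist},
\[
\Delta(E')=\ell^{d-1}\big(\gamma_d\sqrt{q-w_0}+O(1+q/\ell)\big),
\]
and $\sqrt{q-w_0}=\sqrt q-O(q^{1/4})$.

\smallskip
\noindent\underline{Case 2: $X^{3/2}>\ell/(3T^2)$.} Now $\ell$, $\sqrt q$ and $q^2/\ell^2$ are all $O(q^{3/2}/\ell)$. Let $w_0:=Lq^{3/2}/\ell$ with $L=L(d)$ large. If $\eps$ is small in terms of $L$, then $w_0\le q/2$. Let $y$ and $E$ be given by Lemma \ref{round} for $\xi=\sqrt{q-w_0}\,u$. By Lemma \ref{expand}(a) and \eqref{rough},
\[
\ell^{3-d}\exc(E)\le\ell^{3-d}\E(f_y)+O(\ell)\le q-w_0+O(q^{3/2}/\ell)\le A-w_0+O(q^{3/2}/\ell),
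\]
with implied constants independent of $L$. So $\exc(E)\le\alpha$ for large $L$. We conclude by Lemma \ref{dist}, since $\sqrt{q-w_0}=\sqrt q-O(q/\ell)$.
\end{proof}

\section{Upper bound}\label{upper}

Let $\pr_i$ be the projection that forgets the $i$-th coordinate. The Loomis--Whitney inequality and the inequality of arithmetic and geometric means give, for $\#C=n$,
\begin{equation}\label{LW}
P(C)\ge\sum_i\#\pr_iC\ge d\Big(\prod_i\#\pr_iC\Big)^{1/d}\ge d\,n^{1-1/d}.
\end{equation}
We use the following stability results.

\begin{theorem}[{\cite[Corollary 3 and Theorem 8]{EFKY}}]\label{EFKY}
Let $C\subset\Z^d$ have $n$ points and let $\delta>0$.
\begin{itemize}
\item[(a)] If $n\ge(1-\delta)(\prod_i\#\pr_iC)^{1/(d-1)}$, then there is a product $Y=\prod_iY_i$ of finite subsets of $\Z$ with $\#(C\triangle Y)=O(\delta n)$.
\item[(b)] If $P(C)\le(1+\delta)\,d\,n^{1-1/d}$, then there is a product $Z=\prod_iZ_i$ of intervals of equal length with $\#(C\triangle Z)=O(\sqrt\delta\,n)$.
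\end{itemize}
\end{theorem}

The next proposition replaces an arbitrary set by a capped cuboid of nearly the same shape, without any increase of perimeter. Its first step is a lattice counterpart of the crystalline stability estimate of Figalli and Zhang \cite{FZ}.

\begin{proposition}[Reduction]\label{reduce}
Let $\#C=n$ and $P(C)\le d\,n^{1-1/d}+\mu\ell^{d-2}$, where $1\le\mu\le\eps\ell$. Then there are $x\in\Z^d$, $a\in\Z^d$ and a capped cuboid $E$ over $B_x$ such that
\[
\#E=n,\qquad P(E)\le P(C),\qquad\#\big((C-a)\triangle B_x\big)=O(\mu\ell^{d-1}),\qquad|x|^2=O(\mu\ell),\qquad\bar x=O(\mu).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: approximation by a cuboid.} By \eqref{LW}, both parts of Theorem \ref{EFKY} apply with $\delta=O(\mu/\ell)$. Thus $\#(C\triangle Y)=O(\mu\ell^{d-1})$ and $\#(Y\triangle Z)=O(\sqrt\delta\,n)$. The ratios $\#(Y\cap Z)/\#Y$ and $\#(Y\cap Z)/\#Z$ are products of the corresponding one-dimensional ratios, each of which is at most $1$. So all of these are $1-O(\sqrt\delta)$. As $\#Z=(1+O(\sqrt\delta))n$, it follows that
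\[
b_i:=\#Y_i=\ell+O(\sqrt{\mu\ell}).
\]

Fix $i$ and let $\beta:=\#\pr_iY\ge(\ell/2)^{d-1}$. Call $\tau\in\Z$ \emph{bad} if more than $\beta/4$ points of $C\triangle Y$ have $i$-th coordinate $\tau$, and \emph{good} otherwise. There are $O(\mu)$ bad values. Suppose that $\tau_1<\tau_2<\tau_3$ are good, with $\tau_1,\tau_3\in Y_i$ and $\tau_2\notin Y_i$. Then at least $\beta/4$ lines parallel to $\mathbf e_i$ meet $C$ in two or more segments. This improves \eqref{LW} by $\beta/4$, contradicting the hypothesis for small $\eps$. Hence the smallest interval containing the good elements of $Y_i$ differs from $Y_i$ only in bad values. Consequently $C$ differs by $O(\mu\ell^{d-1})$ points from a translate of $B:=\prod_i[b_i]$.

\smallskip
\emph{Step 2: truncation.} Compress $C$ in each coordinate direction in turn, replacing its intersection with each line in that direction by the initial interval of $\N$ of the same cardinality. Compression increases neither $P$ nor the cardinality of the symmetric difference of two sets. We obtain a down-set $C^*\subset\N^d$ (a set closed under lowering coordinates within $\N^d$) with $n$ points such that
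\[
P(C^*)\le P(C),\qquad\#(C^*\triangle B)\le L\mu\ell^{d-1}
\]
for some $L=L(d)\ge1$. Put $t:=\lceil8^dL\mu\rceil$ and $R:=\prod_i[b_i+t]$. For small $\eps$ all sides of $B$ and $R$ lie in $[\ell/2,2\ell]$, and
\begin{equation}\label{room}
\#(C^*\cap R)\ge(\ell/2)^d,\qquad\#R-n\ge t(\ell/2)^{d-1}-L\mu\ell^{d-1}>(2\ell)^{d-1}.
\end{equation}
The sections of $C^*$ orthogonal to $\mathbf e_i$ decrease with the level. So each section at a level above $b_i+t$ has at most $L\mu\ell^{d-1}/t\le8^{-d}\ell^{d-1}$ points. Delete outermost sections one at a time until $C^*\cap R$ remains, and let $\nu_1,\nu_2,\dots$ be their cardinalities. By \eqref{glue},
\begin{equation}\label{cut}
P(C)\ge P(C^*\cap R)+\sum_jp_{d-1}(\nu_j),\qquad\nu_j\le8^{-d}\ell^{d-1}.
\end{equation}

\smallskip
\emph{Step 3: putting the points back.} Let $p_R(N)$ be the minimum of $P$ over the subsets of $R$ with $N$ points. By Theorem \ref{AB} it is attained by a set $E_N$ which is the intersection of $R$ with a daisy. If that daisy lies between the consecutive perfect daisies $Q$ and $Q^+$, then $R\cap Q\subset E_N\subset R\cap Q^+$. These two cuboids differ by at most one layer, so $E_N$ is a capped cuboid.

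Let $(\ell/2)^d\le N\le n$. Then $E_N$ contains $[\lfloor\ell/2\rfloor]^d$. By \eqref{room} we have $R\cap Q^+\ne R$, so $E_N+\mathbf e_i\subset R$ for some $i$. If $\nu\le8^{-d}\ell^{d-1}$, we may place a copy of $D_{d-1}(\nu)$ in the layer vacated by this shift, and \eqref{glue} gives
\[
p_R(N+\nu)\le p_R(N)+p_{d-1}(\nu).
\]
Applying this to $\nu_1,\nu_2,\dots$ in turn and using \eqref{cut}, we find $p_R(n)\le P(C)$.

Take $E:=E_n$, a capped cuboid over some $B_x\subset R$. We have $\#(R\setminus B_x)\le\#R-n+(2\ell)^{d-1}=O(\mu\ell^{d-1})$, and so $\ell+x_i=b_i+O(\mu)$ for all $i$. Step 1 now gives the bounds on the symmetric difference and on $|x|$. The bound on $\bar x$ follows from Lemma \ref{dist}.
\end{proof}

\begin{lemma}\label{upall}
Let $\ell$ be large and $q=q(n,\alpha)\le\eps\ell^2$, and let $C$ have $n$ points and $\exc(C)\le\alpha$. Then Proposition \ref{reduce} applies with $\mu=O(1+q/\ell)$, and the resulting vector $x$ satisfies
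\[
\sqrt{v(x)}\le\sqrt q+O(1+q^{1/4}+q/\ell).
\]
\end{lemma}

\begin{proof}
The first claim follows from \eqref{coarse} and $A\le q+O(\ell)$. Write $v=v(x)$ and $X=|x|_\infty$. We may assume that $\sqrt v$ exceeds a large constant multiple of $\mu$. Since $\bar x=O(\mu)$, the number $X$ is then large and comparable to $\sqrt v$.

\smallskip
\noindent\underline{Case 1: $X^{3/2}\le\ell/(3T^2)$.} Let $y$ be balanced with $\bar y=\bar x$, and let $r:=\lfloor v-2TX^{3/2}\rfloor\in\{0,\dots,\ell^2\}$. Then $w=2TX^{3/2}+O(1)$, so Lemma \ref{exchange} applies to $E$ and gives
\[
p_d(n+r\ell^{d-2})\le P(E)+(d-2)r\ell^{d-3}\le p_d(n)+\alpha+(d-2)r\ell^{d-3}.
\]
Therefore $q\ge r=v-O(v^{3/4})$, which implies $\sqrt v\le\sqrt q+O(1+q^{1/4})$.

\smallskip
\noindent\underline{Case 2: $X^{3/2}>\ell/(3T^2)$.} Now $\ell=O(v^{3/2}/\ell)$. By \eqref{coarse},
\[
\alpha\ge P(B_x)-p_d(n)\ge\E(f_x)-O(\ell^{d-2}).
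\]
Lemma \ref{expand}(a) and \eqref{rough} give $v\le q+O(v^{3/2}/\ell)$. Hence $\sqrt v\le\sqrt q+O(v/\ell)$, and $v/\ell=O(\mu)$.
\end{proof}

It remains to bound $q$ itself.

\begin{lemma}\label{qmax}
In regime $m$ we have $q(n,\alpha)\le(1+o(1))V_d$, uniformly for $\ell^d\le n<(\ell+1)^d$.
\end{lemma}

\begin{proof}
It suffices to consider sequences along which $\alpha\ell^{2-d}\to t_0\in[0,\infty]$. If $t_0=\infty$, then $m=d-1$, and \eqref{rough} gives $q\sim A\sim V_d$. So let $t_0<\infty$, in which case $q=O(\ell)$. If $d=2$, then $G_n(q)\le\alpha$ implies $2\sqrt{n+q}\le2\sqrt n+1+\alpha$, and thus $q\le(1+\alpha)\ell+O(1)=V_2+O(1)$.

Let $d\ge3$. The function $\chi=\chi_{d-1}$ is $1$-periodic, concave on $[0,1]$ and zero at the integers. It is therefore subadditive: for $s,t\in[0,1]$, use concavity of $\chi$ if $s+t\le1$, and of $\chi(1-\cdot)$ otherwise. With $t:=q/\ell$ and $\theta:=dn^{1/d}$, formula \eqref{fine} now gives
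\[
\alpha\ell^{2-d}\ge\ell^{2-d}G_n(q)=t+\chi(\theta+t)-\chi(\theta)+o(1)\ge t-\chi(-t)+o(1)=\phi_{d-1}(t)+o(1).
\]
If $m=d-1$, then $t_0>0$ and the claim follows.

If $m\le d-2$, then $t_0=0$, so $q=o(\ell)$. We may assume $q\ge V_d$, so that $q\to\infty$. The daisy $D_d(n+q\ell^{d-2})$ is a capped cuboid over some $B_x$ with $x=O(1)$. Apply Lemma \ref{exchange} to it with $y=x$, $X=O(1)$, $r=-q$ and $w=q$. The new set has $n$ points, and hence $\E(f)\le G_n(q)\le\alpha$. Here $f$ is $M$-regular of degree $d-1\ge m+1$, and $v(f)\sim\lambda_{d-1}q^2=o(\ell^2)$. Proposition \ref{threshold}(b) gives $v(f)\le(1+o(1))V_{d-1}$, that is, $q\le(1+o(1))V_d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
The lower bound is Lemma \ref{lowall}. If $\ell$ is bounded or $q>\eps\ell^2$, the upper bound follows from $F_d(n,\alpha)\le2n$. Otherwise, for $C$ and $x$ as in Lemma \ref{upall}, Lemma \ref{dist} gives $\Delta(C)\le\ell^{d-1}(\gamma_d\sqrt{v(x)}+O(\mu))$, and Lemma \ref{upall} completes the proof.
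\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quant}]
Since $V_d\to\infty$ and $V_d=o(\ell^2)$, the upper bound in \eqref{regime} follows from Theorem \ref{thm:all} and Lemma \ref{qmax}. The lower bound is in Lemma \ref{lowcuboid}.

The ratio of the $(m+1)$-st term to the $m$-th term in the maximum in \eqref{quant} is $((1+\exc(C))\ell^{-m})^{2^{m-d}}$. So in regime $m$ the maximum is comparable to its $m$-th term, and thus to $\sqrt{V_d}$. Suppose that \eqref{quant} failed along a sequence of sets with constants tending to infinity. The bound $\Delta(C)\le2n$ would force $\ell\to\infty$ and $\exc(C)=o(\ell^{d-1})$. A subsequence would then lie in one of the regimes and contradict \eqref{regime}. Sharpness follows from \eqref{regime} as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:const}]
(i) We may assume that $\ell$ is large. Let $C$ be a minimizer, and let $x$ and $E$ be given by Proposition \ref{reduce} with $\mu=O(1)$. Then $E$ is a minimizer too, $\bar x=O(1)$ and $|x|^2=O(\ell)$. We claim that
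\begin{equation}\label{claim}
\sqrt{v(x)}\le\sqrt{V_d^0}+O(1).
\end{equation}
This gives $|x|\le\varrho+O(1)$. It also gives \eqref{main} by Lemma \ref{dist}, because $\gamma_d\sqrt{V_d^0}=K_d\ell^{2^{1-d}}$ and $n=\ell^d+O(\ell^{d-1})$.

If $d=2$, let $B_{x'}$ be the smallest rectangle containing $E$. Then $x'=x+O(1)$, $P(B_{x'})\le P(E)$ and $\#B_{x'}\ge n$. As $p_2$ is nondecreasing, $\E(f_{x'})=0$. Lemma \ref{expand}(b) gives $v(x')\le\ell+O(\sqrt\ell)$, which proves \eqref{claim}.

If $d\ge3$, we may assume $v(x)\ge V_d^0$. Lemmas \ref{upall} and \ref{qmax} then show that $v(x)\sim V_d^0=O(\sqrt\ell)$, and $X:=|x|_\infty$ is comparable to $\sqrt{V_d^0}$. Apply Lemma \ref{exchange} to $E$ with $y$ balanced and $r=0$, so that $w=v(x)+O(1)$. Since $E$ is a minimizer, $\E(f)=0$. Moreover,
\[
v(f)=\lambda_{d-1}v(x)^2\big(1+O(1/X)\big)\sim V_{d-1}^0.
\]
By Proposition \ref{threshold}(c), $v(f)\le V_{d-1}^0(1+O(X^{-2}))$. As $V_{d-1}^0=\lambda_{d-1}(V_d^0)^2$, we obtain $v(x)\le V_d^0(1+O(1/X))$, which is \eqref{claim}.

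(ii) Combine (i) with Lemma \ref{lowcuboid}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:typ}]
Let $Q$ be the largest perfect daisy with at most $n$ points, and let $\nu:=n-\#Q$. Since $\ell^{d-1}\le\#Q^+-\#Q\le(\ell+1)^{d-1}$, we have $\nu\le(1-\delta)\ell^{d-1}$ outside a set of $n$ of density $\delta$. Consider a large $n$ with this property. By Lemma \ref{qmax}, $q=q(n,0)=O(\sqrt\ell)$, and so $\nu+q\ell^{d-2}\le(1-\delta/2)\ell^{d-1}$. From \eqref{rec}, \eqref{coarse} and the mean value theorem,
\begin{align*}
0\ge G_n(q)&=p_{d-1}(\nu+q\ell^{d-2})-p_{d-1}(\nu)-(d-2)q\ell^{d-3}\\
&\ge(d-2)q\ell^{d-3}\big((1-\delta/2)^{-1/(d-1)}-1\big)-O(\ell^{d-3}).
\end{align*}
Hence $q=O(1/\delta)$, and Theorem \ref{thm:all} gives the assertion.
\end{proof}

\end{document}
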